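\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[A short proof of uniqueness of distribution]
{A short proof of the uniqueness theorem for random variables whose
independent copies span $l_M$ in $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $1\le p<2$. Astashkin, Sukochev and Zanin characterized the Orlicz
functions $M$ for which every mean zero random variable whose independent
copies span $l_M$ in $L_p$ has tail equivalent to $M(1/\tau)$. We derive their
theorem from a pointwise inequality for the function $\min\{u^2,u^p\}$ and one
differentiation. Beyond elementary analysis, the proof uses only the
Marcinkiewicz--Zygmund inequality.
\end{abstract}

\maketitle

\section{Introduction}

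Independent identically distributed random variables are a classical source of
symmetric basic sequences in $L_p=L_p[0,1]$, $1\le p<2$. Let us say that a mean
zero $f\in L_p$ \emph{generates} the Orlicz sequence space $l_M$ if its
independent copies $\{f_k\}_{k=1}^\infty$ are equivalent in $L_p$ to the unit
vector basis of $l_M$. M.I.~Kadec \cite{Kad} showed that a symmetric $q$-stable
variable generates $l_q$ for $p<q<2$. By the work of J.~Bretagnolle and
D.~Dacunha-Castelle \cite{BD,DC}, every nonzero mean zero $f\in L_p$ generates
some $l_M$, and $l_M$ has a generator whenever $M$ is $p$-convex, $2$-concave
and $M(t)=o(t^p)$ as $t\to0$.

Explicit relations between $M$ and the distribution function
$$n_f(\tau)=\lambda\{|f|>\tau\},\quad\tau>0,$$
of a generator (here $\lambda$ denotes Lebesgue measure) were found by
S.~Astashkin and F.~Sukochev \cite{AS}. Together with D.~Zanin \cite{ASZ}, they
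then determined when the tail of every generator is equivalent to that of
$$\m(u)=\frac1{M^{-1}(u)},\quad 0<u\le1.$$
For later developments and applications, see \cite{ASZ2,A1,A2}. The purpose of
this note is to give a short proof of the main theorem of \cite{ASZ}.

\begin{thm}\label{main}
Let $1\le p<2$. For a $p$-convex and $2$-concave Orlicz function $M$, consider
the following conditions.
\begin{enumerate}[{\rm (i)}]
\item For some $\varepsilon>0$, $M$ is equivalent on $(0,1]$ to an Orlicz
function which is $(p+\varepsilon)$-convex and $(2-\varepsilon)$-concave.
\item If $f$ generates $l_M$, then $n_f(\tau)\sim n_\m(\tau)$ for large $\tau$.
\item $\m\in L_p$, and every mean zero $f$ with $n_f=n_\m$ generates $l_M$.
\end{enumerate}
Then {\rm (i)} and {\rm (iii)} are equivalent and imply {\rm (ii)}. All three
conditions are equivalent unless $M(t)\sim t^p$ on $(0,1]$.
\end{thm}

This statement spells out two points that are not explicit in
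\cite[Theorem~1]{ASZ}. Condition (i) is understood up to equivalence, as it is
in \cite[Propositions~7 and~8]{ASZ}, and the implication
${\rm (ii)\to(iii)}$ requires $M(t)\not\sim t^p$. Section~\ref{sharp} shows that
the theorem is false if either point is dropped.

The proof in \cite{ASZ} works with decreasing rearrangements. It obtains a
criterion for $f$ to generate $l_M$ from the Rosenthal--Johnson--Schechtman
inequality, a formula for the norm of $L_p+L_2$ and the theorem of
Dacunha-Castelle. It then characterizes two Hardy-type inequalities for $\m$,
using lemmas on dilation functions and on convexification. Finally, it bounds
the rearrangement of $f$ from below in two separate cases. We know of no
shorter published proof, although we have not seen the full texts of
\cite{ASZ2,A2}.

We work instead with the single function
\begin{equation}\label{defF}
F_f(t)=\E\,\Phi(t|f|),\qquad\text{where}\quad\Phi(u)=\min\{u^2,u^p\}
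\end{equation}
and $\E$ is the integral over $[0,1]$. A variable $f$ generates $l_M$ exactly
when $F_f\sim M$ on $(0,1]$. Two observations then give the theorem. First, a
linear combination of three dilates of $\Phi$ lies below the indicator function
of $(1,\infty)$, so three values of $F_f$ bound the tail of $f$ from below. This
gives ${\rm (i)\to(ii)}$. Second, $tF_\m'(t)/F_\m(t)$ is a weighted mean of $p$
and $2$, and under (iii) both weights stay away from zero for small $t$. This
gives ${\rm (iii)\to(i)}$. None of the tools listed in the preceding paragraph
is needed.

The description of the span by means of $F_f$ is known; see \cite{BD,DC,A1},
and \cite[Section~5]{ASZ}, where it is used for an example with $p=1$.
Absorbing error terms by a large dilation, as we do in Section~\ref{tail}, is
also the principle of the proof in \cite{ASZ} and of Tauberian theorems for
dominated variation \cite{HS}. Taking the logarithmic derivative of a truncated
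moment, as in Section~\ref{deriv}, goes back to Karamata and Feller; see
\cite{Fe,BGT}.

Section~\ref{prelim} contains direct proofs of the two classical facts we need,
the criterion $F_f\sim M$ and the existence of a generator. The proof of
Theorem~\ref{main} occupies Sections~\ref{deriv} and~\ref{tail}.

\section{Preliminaries and auxiliary results}\label{prelim}

\subsection{Orlicz functions and norms}
We write $A\sim B$ if $C^{-1}A\le B\le CA$ for some constant $C$ throughout the
indicated range. An Orlicz function is a strictly increasing convex function
$M$ on $[0,\infty)$ with $M(0)=0$. It is $r$-convex (respectively, $r$-concave)
if $x\mapsto M(x^{1/r})$ is convex (respectively, concave). In that case
$M(t)/t^r$ is non-decreasing (respectively, non-increasing).

From now on, $1\le p<2$, and $M$ is $p$-convex, $2$-concave and normalized as in
\cite{ASZ} by $M(1)=1$. The definition of $\m$ gives
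\begin{equation}\label{nm}
n_\m(1/t)=M(t),\quad 0<t\le1.
\end{equation}

Let $G$ be either $M$ or $F_f$ with $0\ne f\in L_p$. Then
\begin{equation}\label{scale}
s^2G(t)\le G(st)\le s^pG(t),\quad 0<s\le1,\ t>0;
\end{equation}
the function $F_f$ inherits these inequalities from $\Phi$. In particular, $G$
is an increasing bijection of $[0,\infty)$. For a finitely supported sequence
$a\ne0$, let $\|a\|_G$ be the number $\rho>0$ for which
$\sum_kG(|a_k|/\rho)=1$. This functional is homogeneous, and $\|a\|_M$ is the
norm of $l_M$. By \eqref{scale},
\begin{equation}\label{modular}
\sum_kG(|a_k|)\quad\text{lies between}\quad\|a\|_G^p\quad\text{and}\quad\|a\|_G^2.
\end{equation}

\subsection{A criterion for $f$ to generate $l_M$}
The Marcinkiewicz--Zygmund inequality \cite[Section~10.3]{CT} states that
independent mean zero random variables $\xi_1,\dots,\xi_n\in L_p$ satisfy
\begin{equation}\label{MZ}
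\Big\|\sum_{k=1}^n\xi_k\Big\|_p\sim
\Big\|\Big(\sum_{k=1}^n|\xi_k|^2\Big)^{1/2}\Big\|_p,
\end{equation}
with constants depending only on $p\ge1$.

\begin{prop}\label{criterion}
A mean zero $f\in L_p$ generates $l_M$ if and only if $F_f\sim M$ on $(0,1]$.
\end{prop}

\begin{proof}
We may assume that $f\ne0$. Put $F=F_f$. Given $a=(a_k)_{k=1}^n\ne0$, set
$$X_k=|a_kf_k|,\qquad S_k=(X_1^2+\dots+X_k^2)^{1/2},\qquad S_0=0,\qquad S=S_n.$$
We have the pointwise inequalities
$$S^p\le\Big(\sum_{X_k\le1}X_k^2\Big)^{p/2}+\sum_{X_k>1}X_k^p
\le1+\sum_k\Phi(X_k)$$
and, denoting by $j\le n$ the last index with $S_{j-1}\le1$,
$$\sum_k\Phi(X_k)\chi_{\{S_{k-1}\le1\}}=\sum_{k\le j}\Phi(X_k)
\le S_{j-1}^2+X_j^p\le1+S^p.$$
Integrate both. Since $X_k$ is independent of $S_{k-1}$ and $S_{k-1}\le S$, we get
$$\E S^p\le1+\sum_kF(|a_k|),\qquad
\lambda\{S\le1\}\sum_kF(|a_k|)\le1+\E S^p.$$
If $\|a\|_F=1$, the first estimate gives $\E S^p\le2$. If $\E S^p=1/2$, then
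$\lambda\{S\le1\}\ge1/2$, so the second gives $\sum_kF(|a_k|)\le3$, whence
$\|a\|_F^p\le3$ by \eqref{modular}. By homogeneity and \eqref{MZ},
$$\Big\|\sum_ka_kf_k\Big\|_p\sim\|S\|_p\sim\|a\|_F.$$

Thus $f$ generates $l_M$ if and only if $\|\cdot\|_F\sim\|\cdot\|_M$. If
$F\sim M$ on $(0,1]$ and $\|a\|_M=1$, then all $|a_k|\le1$, so
$\sum_kF(|a_k|)\sim1$, and $\|a\|_F\sim1$ by \eqref{modular}. Conversely, suppose
that $\|\cdot\|_F\sim\|\cdot\|_M$. For $0<t\le1$, let $a$ consist of
$n=\lceil1/M(t)\rceil$ entries equal to $t$. Then $1\le nM(t)\le2$. By
\eqref{modular}, we obtain $\|a\|_F\sim\|a\|_M\sim1$ and then $nF(t)\sim1$.
Hence $F(t)\sim M(t)$.
\end{proof}

\subsection{Existence of a generator}
The next fact, due to Bretagnolle and Dacunha-Castelle \cite{BD}, serves only to
ensure that (ii) is not vacuous. It is used tacitly for this purpose in
\cite{ASZ}. We deduce it from the standard integral representation of a
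quasi-concave function (cf.\ \cite[Section~5.4]{BL}).

\begin{prop}\label{exist}
If $M(t)\not\sim t^p$ on $(0,1]$, then $l_M$ has a generator.
\end{prop}

\begin{proof}
Define $g$ by $g(t^{2-p})=M(t)/t^p$ for $0<t\le1$ and $g=1$ on $[1,\infty)$. By
\eqref{scale}, $g(x)$ is non-decreasing and $g(x)/x$ is non-increasing, and by
hypothesis $g(0+)=0$. Since $g(y)\le g(x)(1+y/x)$ for all $x,y>0$, the least
concave majorant $h$ of $g$ satisfies $g\le h\le\min\{2g,1\}$. So $h(0+)=0$ and
$h=1$ on $[1,\infty)$. The right derivative $h'$ therefore defines a positive
measure $\nu$ on $(0,1]$ by $\nu((t,1])=h'(t^{2-p})$. By Fubini's theorem,
$$t^ph(t^{2-p})=t^p\int\min\{t,s\}^{2-p}\,d\nu(s)=\int\Phi(t/s)\,s^2\,d\nu(s).$$
Taking $t=1$, we see that $\int s^2\,d\nu\le\int s^{2-p}\,d\nu=1$. Hence there is
a symmetric random variable $f$ such that $1/|f|$, restricted to $\{f\ne0\}$, has
distribution $s^2\,d\nu(s)$. Then $\E|f|^p=1$, and $F_f(t)=t^ph(t^{2-p})$ lies
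between $M(t)$ and $2M(t)$ on $(0,1]$. Proposition~\ref{criterion} applies.
\end{proof}

\section{What does the equivalence $F_\m\sim M$ say about $M$?}\label{deriv}

One computation yields both the convexity and the concavity required in (i).

\begin{prop}\label{indices}
If $\m\in L_p$ and $F_\m\le CM$ on $(0,1]$, then condition {\rm (i)} holds with
$\varepsilon=(2-p)/(4C)$.
\end{prop}

\begin{proof}
By \eqref{nm}, the random variable $1/\m$ has density $M'$ on $(0,1)$. Hence, on
$(0,1]$, the function $F=F_\m$ is the sum of
$$H(t)=t^p\int_0^ts^{-p}M'(s)\,ds\qquad\text{and}\qquad
L(t)=t^2\int_t^1s^{-2}M'(s)\,ds.$$
These functions are locally absolutely continuous. When we differentiate their
sum, the terms coming from the limits of integration cancel, and almost
everywhere
$$tF'=pH+2L=pF+(2-p)L=2F-(2-p)H.$$
For $0<t\le1/2$ we have $H(t)\ge M(t)$ and
$L(t)\ge\frac14(M(2t)-M(t))\ge\frac14M(t)$. So both $H(t)$ and $L(t)$ are at
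least $F(t)/(4C)$, and
\begin{equation}\label{log}
p+\varepsilon\le\frac{tF'(t)}{F(t)}\le2-\varepsilon
\quad\text{for almost all }t\in(0,1/2).
\end{equation}

Let $G(t)=F(t)$ for $t\le1/2$ and $G(t)=F(1/2)(2t)^{p+\varepsilon}$ for $t>1/2$.
By \eqref{log}, $G(t)/t^{p+\varepsilon}$ is non-decreasing and
$G(t)/t^{2-\varepsilon}$ is non-increasing on $(0,\infty)$. Put
$$N(t)=\int_0^tG(s)\,\frac{ds}s,\qquad\text{so that}\qquad
\frac{d}{dx}N(x^{1/r})=\frac{G(x^{1/r})}{rx}.$$
The last formula shows that $N$ is a $(p+\varepsilon)$-convex and
$(2-\varepsilon)$-concave Orlicz function. Since
$(s/t)^2G(t)\le G(s)\le(s/t)G(t)$ for $s\le t$, we have $G/2\le N\le G$. Also,
$M\le G\le CM$ on $(0,1/2]$. Thus $N\sim M$ on $(0,1/2]$ and, by continuity and
positivity, on $(0,1]$.
\end{proof}

\section{When does $F_f$ determine the tail of $f$?}\label{tail}

The answer rests on the following inequality, valid for $0<s\le1$ and $u\ge0$:
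\begin{equation}\label{key}
\Phi(su)\le s^2\Phi(u)+s^{-p}\Phi(s^2u)+s^{-p}\chi_{(1,\infty)}(u).
\end{equation}
Indeed, the left-hand side equals the first term on the right if $u\le1$, and
the second if $u\ge s^{-2}$. In between, it is at most $\Phi(1/s)=s^{-p}$.

\begin{proof}[Proof of Theorem \ref{main}]
${\rm (i)\to(ii)}$. Let $f$ generate $l_M$ and put $F=F_f$. By
Proposition~\ref{criterion}, $F\sim M$ on $(0,1]$. So (i) provides a constant $C$
such that
\begin{equation}\label{strict}
C^{-1}s^{2-\varepsilon}F(t)\le F(st)\le Cs^{p+\varepsilon}F(t),\quad 0<s,t\le1.
\end{equation}
Substitute $u=t|f|$ in \eqref{key}, integrate, and apply \eqref{strict} to the
first two terms on the right:
$$F(st)\le s^2F(t)+s^{-p}F(s^2t)+s^{-p}n_f(1/t)
\le2Cs^\varepsilon F(st)+s^{-p}n_f(1/t).$$
Fix $s$ so small that $2Cs^\varepsilon\le1/2$. Then
$$\tfrac12s^{p+2}F(t)\le\tfrac12s^pF(st)\le n_f(1/t)\le F(t),\quad 0<t\le1,$$
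where the first inequality is \eqref{scale} and the last holds because
$\chi_{(1,\infty)}\le\Phi$. By \eqref{nm}, we conclude that
$n_f(\tau)\sim M(1/\tau)=n_\m(\tau)$ for all $\tau\ge1$.

${\rm (ii)\to(iii)}$, provided that $M(t)\not\sim t^p$. By
Proposition~\ref{exist}, there is a generator $f$ of $l_M$. By (ii),
$n_f\sim n_\m$ on some interval $[\tau_0,\infty)$. The equivalence extends to
$(0,\infty)$, because on $(0,\tau_0]$ both functions lie between a positive
constant and $1$. The formula $\E\psi(|f|)=\int_0^\infty n_f\,d\psi$, used with
$\psi(\tau)=\tau^p$ and with $\psi(\tau)=\Phi(t\tau)$, now shows that $\m\in L_p$
and $F_\m\sim F_f$. By Proposition~\ref{criterion}, $F_\m\sim M$ on $(0,1]$, and
the same proposition gives (iii).

${\rm (iii)\to(i)}$. Apply Proposition~\ref{criterion} to a symmetric $f$ with
$n_f=n_\m$. It gives $F_\m\sim M$ on $(0,1]$, and Proposition~\ref{indices} gives
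(i).

Finally, (i) forces $M(t)=O(t^{p+\varepsilon})$ as $t\to0$, and so
$M(t)\not\sim t^p$. Hence the implication ${\rm (i)\to(iii)}$ holds without any
proviso.
\end{proof}

\section{Sharpness of the formulation of Theorem \ref{main}}\label{sharp}

Suppose first that $M(t)\sim t^p$ on $(0,1]$. For every $f\in L_p$, dominated
convergence gives
$$t^{-p}F_f(t)=\E\min\{t^{2-p}|f|^2,|f|^p\}\to0,\quad t\to0.$$
By Proposition~\ref{criterion}, $l_M$ has no generator. So (ii) holds vacuously,
while (i) and (iii) fail. This case must therefore be excluded from the
implication ${\rm (ii)\to(iii)}$.

Next, let $p<q<2$ and define $M$ by $M(0)=0$ and
$M'(t)=c\min\{(2t)^{q-1},(2t)^{p-1}\}$, with $c$ chosen so that $M(1)=1$. This
function is $p$-convex, $2$-concave and equivalent to $t^q$ on $(0,1]$. By
Theorem~\ref{main}, it satisfies (ii) and (iii). However, on $[1/2,1]$ it is an
increasing affine function of $t^p$, so it is not itself
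$(p+\varepsilon)$-convex for any $\varepsilon>0$. Condition (i) must therefore be
stated up to equivalence.

\end{document}
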